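\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title{Optimal Sample Complexity for Stochastic Minimax Optimization\\ by a Single-Loop Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to absolute constants, the number of stochastic gradients needed to solve smooth convex-concave minimax problems. The characterization covers unequal and vanishing strong convexity and concavity moduli, arbitrary domain radii, and noise with only a finite moment of order $\nu\in(1,2]$. For strongly-convex-strongly-concave problems with bounded variance, it removes every extra logarithmic factor from the complexity of the catalyst scheme of Lan and Li, which answers their open question. The upper bound is attained by a single-loop variant of mirror-prox that controls the duality gap and works in non-Euclidean geometries. The matching lower bound holds for all randomized methods, even if only the primal gap is required to be small.
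\end{abstract}

\section{Introduction}

We study the minimax problem
\begin{equation}\label{problem}
f^*:=\min_{x\in X}\big\{f(x):=\max_{y\in Y}F(x,y)\big\},
\end{equation}
where $X$ and $Y$ are closed convex sets, $F$ is $\mu_p$-strongly-convex in $x$ and $\mu_d$-strongly-concave in $y$ with $\mu_p,\mu_d\ge0$, and $\nabla F$ is $L$-Lipschitz. A call to the stochastic first-order oracle (SFO) at $z=(x,y)$ uses fresh randomness and returns a vector $g$ with
\begin{equation}\label{sfo}
\EE[g]=\nabla F(z),\qquad \EE\|g-\nabla F(z)\|_*^\nu\le\sigma^\nu ,
\end{equation}
for some $\nu\in(1,2]$. The usual bounded variance model is $\nu=2$. Accuracy is measured by the primal gap $f(x)-f^*$, or by the duality gap $\gap(x,y):=f(x)-\min_{x'\in X}F(x',y)$, which is at least as large.

With exact gradients, methods for variational inequalities such as mirror-prox \cite{nem04} depend on the smaller of the two moduli. Accelerated proximal schemes \cite{thek,ljj,wl} exploit both, and reach the lower bounds of \cite{ox,zhz} up to logarithmic factors. For $\mu_p,\mu_d>0$, Kovalev and Gasnikov \cite{kg} obtained the optimal complexity $\cO(L/\sqrt{\mu_p\mu_d}\,\log(1/\epsilon))$. Podlipnova et al.\ \cite{pod} recently extended this to separate block smoothness constants, with lower bounds on the distance to the solution that are valid for randomized methods. They allow noise in separable terms, but the coupling gradient is exact. These methods use nested loops. A single-loop method for unconstrained deterministic problems, with the condition numbers entering its logarithm, is given in \cite{zx}; see \cite{spde} for a projected stochastic relative designed for nonconvex problems.

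When the whole gradient is noisy, the methods of \cite{jnt,kll,zhao,zag} have an optimal or nearly optimal stochastic term, but their deterministic term is not accelerated for unequal moduli. Lan and Li \cite{ll} treat both terms with a catalyst scheme. For $0<\mu_p\le\mu_d$, $\nu=2$ and a dual domain of size $D_Y$, their method reduces the primal gap to $\epsilon$ with
\begin{equation}\label{llbound}
\cO\Big(\frac{L}{\sqrt{\mu_p\mu_d}}\log\frac{\mu_d}{\mu_p}\log\frac{\Delta_0}{\epsilon}
+\frac{\sigma^2}{\mu_p\epsilon}\Big[\log\frac{\mu_d^2D_Y^2}{\sigma^2}+\log\frac{\sigma^2\mu_d}{\Delta_0\mu_p}+\log\frac{\Delta_0}{\epsilon}\Big]\Big)
\end{equation}
samples, where $\Delta_0$ is an initial error. They prove a similar result for $\mu_p=0$. They point out that the lower bounds available to them concern the duality gap or the distance to the solution, and they ask whether the logarithmic factors can be removed. Wu et al.\ \cite{wu} control the duality gap when one modulus is comparable to $L$, again with a polylogarithmic overhead.

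Our contributions are as follows. First, we introduce a single-loop method, called interpolated mirror-prox (IMP). For $\mu_p,\mu_d>0$ and $\nu=2$, it replaces \eqref{llbound} by
\begin{equation}\label{scsc}
\cO\Big(\frac{L}{\sqrt{\mu_p\mu_d}}\log\frac{\Delta_0}{\epsilon}+\frac{\sigma^2}{\min\{\mu_p,\mu_d\}\,\epsilon}\Big).
\end{equation}
The method takes two samples per iteration and needs no inner solver, restart or mini-batch. Given its sample budget, it does not need to know $\sigma$ or $\Delta_0$, and the domains may be unbounded. The same bound holds for the duality gap, with $\Delta_0$ the initial duality gap.

Second, we cover all moduli and heavy-tailed noise with one parameter rule. Let $X$ and $Y$ have radii $D_X$ and $D_Y$, and put
\[
\bar\mu_p=\mu_p+\frac{\epsilon}{D_X^2},\quad \bar\mu_d=\mu_d+\frac{\epsilon}{D_Y^2},\quad
a_p=\frac{\mu_pD_X^2}{\epsilon},\quad a_d=\frac{\mu_dD_Y^2}{\epsilon},\quad q=\frac{\nu}{2(\nu-1)}\ge 1,
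\]
\begin{align}
\cD(\epsilon)&=\frac{L}{\sqrt{\bar\mu_p\bar\mu_d}}\log\big(e+\min\{a_p,a_d\}\big)+\sqrt{\frac{L}{\bar\mu_p}}\log(e+a_p)+\sqrt{\frac{L}{\bar\mu_d}}\log(e+a_d),\label{defD}\\
\cS(\epsilon)&=\frac{\sigma^2}{\min\{\bar\mu_p,\bar\mu_d\}\,\epsilon}.\label{defS}
\end{align}
IMP reaches an expected duality gap of $\epsilon$ with $\cO(\cD(\epsilon)+(C\cS(\epsilon))^q)$ samples, where $C$ is an absolute constant. It does not take $\epsilon$ as an input, and the bound extends to general norms.

Third, we prove that every term of this bound, including the arguments of its logarithms, is necessary for all randomized methods, already for the primal gap. The main result, Theorem \ref{thm_main}, is therefore that for $\mu_p,\mu_d\le L/2$ and $\epsilon\le cLD_X^2$, with $c$ an absolute constant,
\[
\text{the sample complexity of \eqref{problem} is of order }\ \cD(\epsilon)+\cS(\epsilon)^q ,
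\]
with constants that depend only on $\nu$.

Section \ref{sec_imp} presents IMP and proves \eqref{scsc}. Section \ref{sec_general} treats general moduli and heavy-tailed noise. Section \ref{sec_lower} establishes the lower bounds and the main theorem.

\section{Interpolated Mirror-Prox for Minimax Optimization}\label{sec_imp}

In this section and the next, the primal and dual spaces are finite-dimensional and carry arbitrary norms, and $\|z\|^2=\|x\|^2+\|y\|^2$. Let $\omega_X$ be a distance-generating function as in \cite{jnt}. That is, $\omega_X$ is continuous and $1$-strongly convex on $X$, and has a continuous selection $\nabla\omega_X$ of subgradients on the set $X^\circ$ where subgradients exist. Write
\[
V_X(u,x)=\omega_X(x)-\omega_X(u)-\ip{\nabla\omega_X(u)}{x-u}\ge\tfrac12\|x-u\|^2 .
\]
We use the standard three-point inequality: if $c>0$, $\varphi-c\,\omega_X$ is affine, and $x^+$ minimizes $\varphi$ over $X$, then $x^+\in X^\circ$ and
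\begin{equation}\label{three}
\varphi(x^+)+cV_X(x^+,x)\le\varphi(x),\quad\forall x\in X.
\end{equation}
The same notation applies to $Y$. We assume that
\begin{equation}\label{split}
F(x,y)=\mu_p\omega_X(x)+H(x,y)-\mu_d\omega_Y(y),\qquad 0\le\mu_p,\mu_d\le L,
\end{equation}
where $H$ is convex-concave, $G:=(\nabla_xH,-\nabla_yH)$ is $L$-Lipschitz, and the SFO estimates $G$ as in \eqref{sfo}. The Euclidean setting is $\omega_X=\omega_Y=\frac12\|\cdot\|_2^2$. There, every instance of \eqref{problem} has the form \eqref{split} with $2L$ in place of $L$, and its SFO gives one for $G$. Throughout, either $X$ and $Y$ are compact or the setting is Euclidean. In both cases the suprema below are finite and all iterates have finite second moments.

We allow biased gradient estimates. A \emph{$(\varsigma,\delta)$-estimator} at $z$ returns a vector $g$ such that, conditionally on the past,
\[
\|\EE g-G(z)\|_*\le\delta,\qquad \EE\|g-G(z)\|_*^2\le\varsigma^2,\qquad \EE\|g-\EE g\|_*^2\le\varsigma^2 .
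\]
For $\nu=2$, the SFO itself is a $(\sigma,0)$-estimator.

IMP maintains a prox point $w=(u,v)$ and an average $\bar z=(\bar x,\bar y)$. An iteration has three parameters: regularization weights $\gamma,\lambda>0$ and a stepsize $\alpha>0$. They determine
\begin{equation}\label{params}
\begin{gathered}
m_X=\min\{\gamma,L\},\quad m_Y=\min\{\lambda,L\},\quad m=\min\{m_X,m_Y\},\quad M=\max\{m_X,m_Y\},\\
\tau_X=\sqrt{m_X/M},\quad \tau_Y=\sqrt{m_Y/M},\quad \theta=\alpha\sqrt{M/m},\quad \theta_X=\theta\tau_X,\quad\theta_Y=\theta\tau_Y .
\end{gathered}
\end{equation}
One of $\tau_X,\tau_Y$ equals $1$. Hence
\begin{equation}\label{ident}
\alpha=\theta_Y\tau_X=\theta_X\tau_Y=\theta_X+\theta_Y-\theta .
\end{equation}
Given the current $w$ and $\bar z$, define the interpolation map and the prox map by
\begin{align*}
\mathcal I(u',v')&=\big(\bar x+\tau_X(u'-\bar x),\ \bar y+\tau_Y(v'-\bar y)\big),\\
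\mathcal P(g)^X&=\argmin_{x\in X}\Big\{\theta_X\big[\ip{g^X}{x}+\gamma\omega_X(x)\big]+\tfrac{(1-\theta_X)\gamma}{4}V_X(u,x)\Big\},\\
\mathcal P(g)^Y&=\argmin_{y\in Y}\Big\{\theta_Y\big[\ip{g^Y}{y}+\lambda\omega_Y(y)\big]+\tfrac{(1-\theta_Y)\lambda}{4}V_Y(v,y)\Big\},
\end{align*}
where superscripts denote the primal and dual components.

\begin{algorithm}[H]
\caption{\texttt{IMP}: interpolated mirror-prox}
\begin{algorithmic}
\STATE \textbf{Input:} $w_0\in X^\circ\times Y^\circ$, $\bar z_0\in X\times Y$, deterministic parameters $\{(\gamma_t,\lambda_t,\alpha_t)\}$.
\FOR{$t=0,1,\ldots$}
\STATE Form $\mathcal I$ and $\mathcal P$ from $w_t$, $\bar z_t$ and $(\gamma_t,\lambda_t,\alpha_t)$.
\STATE Draw an estimate $g_t$ of $G$ at $z_t=\mathcal I(w_t)$, and set $\hat w_t=\mathcal P(g_t)$.
\STATE Draw an estimate $\hat g_t$ of $G$ at $\hat z_t=\mathcal I(\hat w_t)$, and set $w_{t+1}=\mathcal P(\hat g_t)$.
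\STATE Set $\bar z_{t+1}=(1-\alpha_t)\bar z_t+\alpha_t\hat w_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

When $\gamma=\lambda$, IMP is a regularized extragradient method like that of \cite{ll}. Otherwise, the gradient is evaluated at a point between the average and the prox point in the block with the weaker curvature. The interpolation weight can be much larger than the averaging weight $\alpha$. A similar separation of the two weights appears in the schedule-free method for minimization \cite{defazio}.

We begin with an inequality for one block. It involves an auxiliary point $r$, used only in the analysis, which lets us choose the comparison point after the noise is revealed. This device comes from \cite{njls}, and its strongly convex form from \cite{ll}.

\begin{lemma}\label{lem_block}
Let $w,r\in Y^\circ$, $\lambda>0$, $\vartheta\in(0,\frac12]$ and $\kappa=(1-\vartheta)\lambda/4$, and write $\omega=\omega_Y$, $V=V_Y$. Let $g$ and $\hat g=G+\zeta+\beta$ be vectors. Let $\hat w$, $w^+$ and $r^+$ be the minimizers over $Y$ of
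\[
\vartheta[\ip{g}{\cdot}+\lambda\omega]+\kappa V(w,\cdot),\qquad
\vartheta[\ip{\hat g}{\cdot}+\lambda\omega]+\kappa V(w,\cdot),\qquad
-\vartheta\ip{\zeta}{\cdot}+\kappa V(r,\cdot)+\tfrac{\vartheta\lambda}{4}V(w^+,\cdot),
\]
respectively. Then, for all $y\in Y$,
\[
\vartheta\big[\ip{G}{\hat w-y}+\lambda\omega(\hat w)-\lambda\omega(y)\big]+\tfrac\lambda4\big[V(w^+,y)+V(r^+,y)\big]
\le(1-\vartheta)\tfrac\lambda4\big[V(w,y)+V(r,y)\big]+\Xi,
\]
where
\[
\Xi=\tfrac{2\vartheta^2}{\lambda}\big(\|G+\zeta-g\|_*^2+2\|\zeta\|_*^2\big)+\tfrac{\vartheta}{\lambda}\|\beta\|_*^2-\tfrac{\lambda}{16}\|\hat w-w\|^2+\vartheta\ip{\zeta}{r-\hat w}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{three} to $\hat w$ with comparison point $w^+$, and to $w^+$ with comparison point $y$. Adding the two inequalities and using $\kappa\ge\lambda/8$ and $\kappa+\vartheta\lambda\ge\lambda/4$ gives
\begin{multline*}
\vartheta\big[\ip{\hat g}{\hat w-y}+\lambda\omega(\hat w)-\lambda\omega(y)\big]+(\kappa+\vartheta\lambda)V(w^+,y)\\
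\le\kappa V(w,y)+\vartheta\ip{\hat g-g}{\hat w-w^+}-\tfrac\lambda8\|\hat w-w^+\|^2-\tfrac{\lambda}{16}\|\hat w-w\|^2 .
\end{multline*}
Since $\kappa+\vartheta\lambda/4=\lambda/4$, inequality \eqref{three} for $r^+$ gives
\[
-\vartheta\ip{\zeta}{r-y}+\tfrac\lambda4V(r^+,y)\le\kappa V(r,y)+\tfrac{\vartheta\lambda}{4}V(w^+,y)+\tfrac{4\vartheta^2}{\lambda}\|\zeta\|_*^2,
\]
where we used $\vartheta\ip{\zeta}{r^+-r}-\kappa V(r,r^+)\le4\vartheta^2\|\zeta\|_*^2/\lambda$. Young's inequality also gives
\[
-\vartheta\ip{\beta}{w^+-y}\le\tfrac{\vartheta\lambda}{2}V(w^+,y)+\tfrac\vartheta\lambda\|\beta\|_*^2 .
\]
Add the last three displays and use
\[
\ip{G}{\hat w-y}=\ip{\hat g}{\hat w-y}-\ip{\zeta}{r-y}-\ip{\beta}{w^+-y}+\ip{\zeta}{r-\hat w}-\ip{\beta}{\hat w-w^+}.
\]
The net coefficient of $V(w^+,y)$ on the left is $\kappa+\vartheta\lambda-\frac34\vartheta\lambda=\lambda/4$. The terms in $\hat w-w^+$ satisfy
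\[
\vartheta\ip{\hat g-\beta-g}{\hat w-w^+}-\tfrac\lambda8\|\hat w-w^+\|^2\le\tfrac{2\vartheta^2}{\lambda}\|G+\zeta-g\|_*^2 ,
\]
which completes the proof.
\end{proof}

To apply the lemma, write $\hat g_t=G(\hat z_t)+\zeta_t+\beta_t$, where $\zeta_t$ is $\hat g_t$ minus its conditional mean. Let $r_0=w_0$, and update each block of $r_t$ as in Lemma \ref{lem_block}, with $(\vartheta,\lambda)$ equal to $(\theta_X,\gamma)$ or $(\theta_Y,\lambda)$. With $\Phi(x,y)=\gamma\omega_X(x)+H(x,y)-\lambda\omega_Y(y)$, define
\begin{align*}
P_t&=\sup_{y\in Y}\big\{\Phi(\bar x_t,y)+\tfrac\lambda4[V_Y(v_t,y)+V_Y(r_t^Y,y)]\big\},\\
Q_t&=\inf_{x\in X}\big\{\Phi(x,\bar y_t)-\tfrac\gamma4[V_X(u_t,x)+V_X(r_t^X,x)]\big\},
\qquad \cE_t(\gamma,\lambda)=P_t-Q_t .
\end{align*}
The potential $\cE_t$ bounds the duality gap of $\bar z_t$ for $\Phi$. Placing the distance terms inside the supremum is related to the pointwise conjugate of \cite{kg}. Here it removes the need to solve any subproblem accurately, which is the source of the factor $\log(\mu_d/\mu_p)$ in \eqref{llbound}.

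\begin{proposition}\label{prop_step}
Suppose that iteration $t$ uses $(\varsigma,\delta)$-estimators and parameters $(\gamma,\lambda,\alpha)$ with
\begin{equation}\label{stepcond}
\alpha\le\frac{\sqrt{m_Xm_Y}}{8L}.
\end{equation}
Then
\[
\EE[\cE_{t+1}(\gamma,\lambda)]\le(1-\alpha)\,\EE[\cE_t(\gamma,\lambda)]+\frac{\alpha}{m}\big(20\alpha\varsigma^2+\delta^2\big).
\]
\end{proposition}

\begin{proof}
We drop the index $t$, mark the next iterate by $+$, and write $\hat w=(\hat u,\hat v)$ and $\hat z=(\hat x,\hat y)$. Condition \eqref{stepcond} says that $\theta\le M/(8L)\le 1/8$. Put
\[
\hat\phi=\gamma[(1-\tau_X)\omega_X(\bar x)+\tau_X\omega_X(\hat u)],\qquad
\hat\psi=\lambda[(1-\tau_Y)\omega_Y(\bar y)+\tau_Y\omega_Y(\hat v)],\qquad
\hat\Phi=\hat\phi+H(\hat z)-\hat\psi .
\]
By \eqref{ident}, $\bar x^+=(1-\theta_Y)\bar x+\theta_Y\hat x$. Convexity of $\omega_X$ gives $\gamma\omega_X(\bar x^+)\le(1-\theta_Y)\gamma\omega_X(\bar x)+\theta_Y\hat\phi$. Thus, with $A(y)=\hat\phi+H(\hat x,y)-\lambda\omega_Y(y)$, convexity of $H(\cdot,y)$ yields
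\begin{equation}\label{s1}
\Phi(\bar x^+,y)\le(1-\theta_Y)\Phi(\bar x,y)+\theta_YA(y),\quad\forall y\in Y.
\end{equation}
Next, linearize the concave function $H(\hat x,\cdot)$ at $\hat y$. Since $\tau_Yy+(1-\tau_Y)\bar y-\hat y=\tau_Y(y-\hat v)$, we obtain
\begin{equation}\label{s2}
\tau_YA(y)+(1-\tau_Y)A(\bar y)\le\hat\Phi+\tau_YR(y),\qquad R(y):=\ip{G^Y(\hat z)}{\hat v-y}+\lambda\omega_Y(\hat v)-\lambda\omega_Y(y).
\end{equation}
Moreover $A(\bar y)\ge\Phi(\hat x,\bar y)\ge Q$. Multiplying \eqref{s2} by $\theta$ and inserting it in \eqref{s1} gives
\[
\Phi(\bar x^+,y)\le(1-\theta_Y)\Phi(\bar x,y)+\theta\hat\Phi-(\theta-\theta_Y)Q+\theta_YR(y).
\]
Add the inequality of Lemma \ref{lem_block} for the dual block, whose error term $\Xi_Y$ does not depend on $y$, and take the supremum over $y$. This proves the first inequality below. The second is the same statement for $-\Phi$ with the two blocks exchanged:
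\begin{align*}
P^+&\le(1-\theta_Y)P+\theta\hat\Phi-(\theta-\theta_Y)Q+\Xi_Y,\\
Q^+&\ge(1-\theta_X)Q+\theta\hat\Phi-(\theta-\theta_X)P-\Xi_X .
\end{align*}
On subtracting, $\hat\Phi$ cancels, and \eqref{ident} gives
\[
\cE^+\le(1+\theta-\theta_X-\theta_Y)(P-Q)+\Xi_X+\Xi_Y=(1-\alpha)\cE+\Xi_X+\Xi_Y .
\]

It remains to bound the errors. By \eqref{params}, $\tau_X^2/\gamma$ and $\tau_Y^2/\lambda$ are at most $1/M$. Also, $\theta_X/\gamma$ and $\theta_Y/\lambda$ are at most $\theta/\sqrt{mM}=\alpha/m$. Let $U=\gamma\|\hat u-u\|^2+\lambda\|\hat v-v\|^2$, so that $\|\hat z-z\|^2\le U/M$. Then
\[
\EE\|G(\hat z)+\zeta-g\|_*^2\le2L^2\EE\|\hat z-z\|^2+4\EE\|\zeta\|_*^2+4\EE\|g-G(z)\|_*^2\le\frac{2L^2}{M}\EE[U]+8\varsigma^2 .
\]
The points $r$ and $\hat w$ are determined before $\hat g$ is drawn, so the inner products in $\Xi_X$ and $\Xi_Y$ have mean zero. Therefore
\[
\EE[\Xi_X+\Xi_Y]\le\Big(\frac{4\theta^2L^2}{M^2}-\frac1{16}\Big)\EE[U]+\frac{20\theta^2\varsigma^2}{M}+\frac{\alpha\delta^2}{m}.
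\]
The first term is nonpositive, and $\theta^2/M=\alpha^2/m$.
\end{proof}

\subsection{Strongly-Convex-Strongly-Concave Problems}

Proposition \ref{prop_step} has the form of the usual recursion for stochastic gradient descent, except that the stepsize may be as large as $\sqrt{\mu_p\mu_d}/(8L)$. We can therefore use a constant stepsize followed by a decreasing one, as in \cite{stich}. Let $y(x)$ denote the maximizer of $F(x,\cdot)$, and let
\[
\Delta(x,y)=f(x)-f^*+\tfrac{\mu_d}{12}\|y-y(x)\|^2 .
\]
The quantity $\Delta_0$ in \eqref{llbound} is the value of $\Delta$ at the starting point.

\begin{theorem}\label{thm_scsc}
Suppose $\nu=2$ and $\mu:=\min\{\mu_p,\mu_d\}>0$. Fix $n\ge1$ and put $\bar\alpha=\sqrt{\mu_p\mu_d}/(8L)$. Run IMP with the SFO as estimator, $\bar z_0=w_0$, $\gamma_t=\mu_p$, $\lambda_t=\mu_d$, and
\[
\alpha_t=\bar\alpha\quad(0\le t<n),\qquad \alpha_t=\frac{2}{2/\bar\alpha+t-n}\quad(n\le t<2n).
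\]
Then
\[
\EE[\gap(\bar z_{2n})]\le e^{-\bar\alpha n}\cE_0(\mu_p,\mu_d)+\frac{80\sigma^2}{\mu n}.
\]
In the Euclidean setting, $\cE_0(\mu_p,\mu_d)\le2\gap(w_0)$. If in addition $\mu_p\le\mu_d$, then
\[
\EE[\Delta(\bar x_{2n},v_{2n})]\le6e^{-\bar\alpha n}\Delta(w_0)+\frac{80\sigma^2}{\mu n}.
\]
\end{theorem}

\begin{proof}
Let $E_t=\EE[\cE_t(\mu_p,\mu_d)]$ and $b=20\sigma^2/\mu$. Proposition \ref{prop_step} gives $E_{t+1}\le(1-\alpha_t)E_t+b\alpha_t^2$, and so $E_n\le e^{-\bar\alpha n}E_0+b\bar\alpha$. Since $(1-2/k)4/k+4/k^2\le4/(k+1)$, induction on $j$ gives
\[
E_{n+j}\le e^{-\bar\alpha n}E_0+\frac{4b}{2/\bar\alpha+j},\qquad 0\le j\le n.
\]
The first claim follows because $\Phi=F$ and hence $\gap(\bar z_t)\le\cE_t$.

In the Euclidean setting, strong concavity gives $F(u_0,y)\le f(u_0)-\frac{\mu_d}{2}\|y-y(u_0)\|^2$. Also $\frac14\|y-v_0\|^2\le\frac12\|y-y(u_0)\|^2+\frac12\|v_0-y(u_0)\|^2$. Hence
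\[
P_0\le f(u_0)+\tfrac{\mu_d}{2}\|v_0-y(u_0)\|^2\le2f(u_0)-F(w_0).
\]
By symmetry $Q_0\ge2\min_xF(x,v_0)-F(w_0)$, and so $\cE_0\le2\gap(w_0)$.

If $\mu_p\le\mu_d$, then $\tau_Y=1$, and $(w_t,\bar x_t)$ does not depend on $\bar y_0$. We may therefore analyze the run with $\bar y_0=y^*$, where $(x^*,y^*)$ is the saddle point. The same argument then gives $Q_0\ge f^*-\frac{\mu_p}{2}\|u_0-x^*\|^2\ge2f^*-f(u_0)$, so that $\cE_0\le6\Delta(w_0)$. Finally, $P_t\ge f(\bar x_t)+\frac{\mu_d}{8}\|v_t-y(\bar x_t)\|^2$ and $Q_t\le f^*$. Thus $\Delta(\bar x_t,v_t)\le\cE_t$.
\end{proof}

The run makes $4n$ oracle calls, so Theorem \ref{thm_scsc} proves \eqref{scsc}.

\section{General Moduli and Heavy-Tailed Noise}\label{sec_general}

We now let $X$ and $Y$ be compact, and allow all $\mu_p,\mu_d\ge0$ and $\nu\in(1,2]$. Shift $\omega_X$ and $\omega_Y$ so that their minimum values are zero, and let $z^c$ be the pair of their minimizers. Fix positive numbers $\Omega_X\ge\max_X\omega_X$ and $\Omega_Y\ge\max_Y\omega_Y$, and let $\Omega=\max\{\Omega_X,\Omega_Y\}$. In this section, $\cD$, $\cS$ and their ingredients are defined with $\Omega_X,\Omega_Y$ in place of $D_X^2,D_Y^2$.

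The first lemma reduces heavy-tailed noise to the estimators of Section \ref{sec_imp}. It combines the majority rule of \cite{ny} with truncation around a reference gradient as in \cite{nazin}, and is proved in Appendix \ref{sec_supp}.

\begin{lemma}\label{lem_robust}
Let $C_0=3\cdot10^4$. Five SFO calls at $z$ give a vector $g^\circ$ with $\EE\|g^\circ-G(z)\|_*^2\le144\sigma^2$. For each $\alpha\in(0,1]$, six calls give a $(\varsigma,\delta)$-estimator with
$20\alpha\varsigma^2+\delta^2\le C_0\sigma^2\alpha^{1/q}$.
\end{lemma}

We decrease the regularization along with the error, in the spirit of the excessive gap technique \cite{nes05}. For $s>0$, let
\begin{equation}\label{rule}
\gamma(s)=\mu_p+\frac{s}{\Omega_X},\qquad\lambda(s)=\mu_d+\frac{s}{\Omega_Y},\qquad
\alpha(s)=\min\Big\{\frac{\sqrt{m_X(s)m_Y(s)}}{8L},\ \Big(\frac{m(s)\,s}{C_0\sigma^2}\Big)^q\Big\}.
\end{equation}
Here $m_X(s),m_Y(s),m(s)$ are computed from $\gamma(s),\lambda(s)$ by \eqref{params}, and the last entry is $+\infty$ if $\sigma=0$. Set
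\[
s_0=2L\Omega+9\sigma\sqrt\Omega,\qquad s_{t+1}=\big(1-\tfrac12\alpha(s_t)\big)s_t .
\]

\begin{lemma}\label{lem_count}
If $0<\epsilon\le L\Omega$, the first index $T$ with $s_T\le\epsilon$ satisfies $T=\cO\big(\cD(\epsilon)+(2C_0\cS(\epsilon))^q\big)$.
\end{lemma}

\begin{proof}
The function $\alpha(s)$ is positive and nondecreasing. Hence $T$ is finite and $\int_{s_{t+1}}^{s_t}\frac{ds}{s\alpha(s)}\ge\frac12$ for every $t$, so
\[
T\le1+2\int_\epsilon^{s_0}\frac{ds}{s\,\alpha(s)}.
\]
Since $\epsilon\le L\Omega$, we have $\min\{\bar\mu_p,\bar\mu_d\}\le2L$, and therefore $m(\epsilon)\ge\frac12\min\{\bar\mu_p,\bar\mu_d\}$. Thus, for $s\ge\epsilon$,
\begin{equation}\label{invalpha}
\frac1{\alpha(s)}\le8\Big[\frac{L}{\sqrt{\gamma(s)\lambda(s)}}+\sqrt{\frac{L}{\gamma(s)}}+\sqrt{\frac{L}{\lambda(s)}}+1\Big]+\Big(\frac{2C_0\cS(\epsilon)\,\epsilon}{s}\Big)^q .
\end{equation}
The last term contributes at most $(2C_0\cS(\epsilon))^q$ to the integral. Let $\ell_a(s)=\max\{1,s/((1+a)\epsilon)\}$. For $s\ge\epsilon$ we have
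\[
\gamma(s)\ge\bar\mu_p\ell_{a_p}(s),\qquad\lambda(s)\ge\bar\mu_d\ell_{a_d}(s),\qquad\gamma(s)\lambda(s)\ge\bar\mu_p\bar\mu_d\,\ell_{\min\{a_p,a_d\}}(s).
\]
Since $\int_\epsilon^\infty\ell_a(s)^{-1/2}\,ds/s=\log(1+a)+2$, the first three terms in \eqref{invalpha} contribute $\cO(\cD(\epsilon))$.

The constant term contributes a multiple of
\[
\log\frac{s_0}{\epsilon}=\log\frac{L\Omega}{\epsilon}+\log\Big(2+\frac{9\sigma}{L\sqrt\Omega}\Big).
\]
By symmetry assume $\Omega=\Omega_X$. Then $L\Omega/\epsilon=(1+a_p)L/\bar\mu_p$ and $L/\bar\mu_p\ge\frac12$, so $1+\log(L\Omega/\epsilon)=\cO(\cD(\epsilon))$. Finally, $\sigma^2/(L^2\Omega)\le\sigma^2/(L\epsilon)\le2\cS(\epsilon)$, so the second logarithm is $\cO(1+(2\cS(\epsilon))^q)$.
\end{proof}

\begin{theorem}\label{thm_upper}
Let $g^\circ$ be given by Lemma \ref{lem_robust} at $z^c$, and set
\[
\bar z_0=w_0=\argmin_{z\in X\times Y}\big\{\ip{g^\circ}{z}+\gamma(s_0)\omega_X(x)+\lambda(s_0)\omega_Y(y)\big\}.
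\]
Run IMP with $(\gamma_t,\lambda_t,\alpha_t)=(\gamma(s_t),\lambda(s_t),\alpha(s_t))$ and the estimator of Lemma \ref{lem_robust} for $\alpha_t$. Then
\[
\EE[\gap(\bar z_t)]\le6s_t,\quad\forall t\ge0.
\]
Consequently, for every $0<\epsilon\le L\Omega$, the expected duality gap is at most $\epsilon$ after $\cO\big(\cD(\epsilon)+(72C_0\cS(\epsilon))^q\big)$ calls to the SFO.
\end{theorem}

\begin{proof}
Write $\cE_t=\cE_t(\gamma_t,\lambda_t)$. We show by induction that $\EE[\cE_t]\le4s_t$.

For $t=0$, let $\Psi(z)=\gamma_0\omega_X(x)+\lambda_0\omega_Y(y)$ and let $V_\Psi$ be its Bregman distance. Then $V_\Psi(w_0,z)\ge\frac{s_0}{2\Omega}\|z-w_0\|^2$. Convexity-concavity of $H$ and \eqref{three} give
\begin{align*}
\cE_0&\le\sup_z\big\{\ip{G(w_0)}{w_0-z}+\Psi(w_0)-\Psi(z)+\tfrac12V_\Psi(w_0,z)\big\}\\
&\le\sup_z\big\{\ip{G(w_0)-g^\circ}{w_0-z}-\tfrac12V_\Psi(w_0,z)\big\}\le\frac{\Omega}{s_0}\|G(w_0)-g^\circ\|_*^2 .
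\end{align*}
As $\|w_0-z^c\|^2\le4\Omega$, we get $\EE[\cE_0]\le(8L^2\Omega^2+288\sigma^2\Omega)/s_0\le4s_0$.

For the inductive step, view $\cE_{t+1}(\gamma,\lambda)$ as a supremum over $(x,y)$ of functions affine in $(\gamma,\lambda)$. The coefficient of $\gamma$ is at least $\omega_X(\bar x_{t+1})-\omega_X(x)\ge-\Omega_X$, and that of $\lambda$ is at least $-\Omega_Y$. Hence
\[
\cE_{t+1}\le\cE_{t+1}(\gamma_t,\lambda_t)+2(s_t-s_{t+1})=\cE_{t+1}(\gamma_t,\lambda_t)+\alpha_ts_t .
\]
By Lemma \ref{lem_robust} and \eqref{rule}, the error term in Proposition \ref{prop_step} is at most $\alpha_ts_t$. Therefore
\[
\EE[\cE_{t+1}]\le4(1-\alpha_t)s_t+2\alpha_ts_t=4s_{t+1}.
\]

The same bounds on the coefficients give $\gap(\bar z_t)\le\cE_t+(\gamma_t-\mu_p)\Omega_X+(\lambda_t-\mu_d)\Omega_Y=\cE_t+2s_t$, which proves the first claim. Each iteration makes twelve calls. The second claim follows from Lemma \ref{lem_count} at accuracy $\epsilon/6$, since $\cD(\epsilon/6)=\cO(\cD(\epsilon))$ and $\cS(\epsilon/6)\le36\cS(\epsilon)$.
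\end{proof}

For $\nu=2$, the SFO itself satisfies the second bound of Lemma \ref{lem_robust}, so two calls per iteration suffice. The order of $\gamma(s_t)$ and $\lambda(s_t)$ may change during the run. This needs no special treatment, because Proposition \ref{prop_step} is symmetric in the two blocks.

\section{Lower Complexity Bounds}\label{sec_lower}

We return to Euclidean norms. Fix $L,D_X,D_Y>0$, $\mu_p,\mu_d\in[0,L/2]$, $\sigma\ge0$ and $\nu\in(1,2]$. Consider all instances of \eqref{problem}--\eqref{sfo}, in all dimensions, in which $X$ and $Y$ contain the origin and lie in the balls of radii $D_X$ and $D_Y$ around it. A method knows these parameters and the two sets. It may be randomized and may query arbitrary points. Let $N_{\rm p}(\epsilon)$ be the least $N$ such that some method with $N$ calls has expected primal gap at most $\epsilon$ on every instance. Define $N_{\rm gap}(\epsilon)$ in the same way for the duality gap.

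In all our hard instances, $X$ and $Y$ are the two balls, and $F$ is a quadratic with a stationary point $(x^*,y^*)\in X\times Y$. This is a saddle point. If $F$ is $\gamma'$-strongly-convex in $x$, then
\begin{equation}\label{growth}
f(x)-f^*\ge F(x,y^*)-F(x^*,y^*)\ge\tfrac{\gamma'}{2}\|x-x^*\|^2 .
\end{equation}
Throughout the section, we set
\[
K=16e^{16},\qquad \gamma=\max\{\mu_p,K\epsilon/D_X^2\},\qquad\lambda=\max\{\mu_d,K\epsilon/D_Y^2\},
\]
and assume $\epsilon\le LD_X^2/(2K)$. Then $\gamma\le L/2$, $\gamma/\bar\mu_p\in[\frac12,K]$ and $\lambda/\bar\mu_d\in[\frac12,K]$.

\subsection{Exact Gradients}

A \emph{chain} is a quadratic $F_0(z)=\frac12z^\top Az-bz_1$ on $\RR^n$, with $A$ symmetric and tridiagonal, whose coordinates are split into nonempty primal and dual sets $I$ and $J$. We call it \emph{admissible with modulus $\gamma'\ge\mu_p$} if $\|A\|\le L$, $A_{II}\succeq\gamma'\,\mathrm{Id}$, $A_{JJ}\preceq-\mu_d\,\mathrm{Id}$, and it has a stationary point $z^*$ with $\|z_I^*\|\le D_X$ and $\|z^*_J\|\le D_Y$.

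The next lemma turns chains into hard instances for randomized methods. It uses the idea of simulating adaptive matrix-vector products by block Krylov sequences \cite{chewi,dem}. Adaptively exposed rotations are also used for saddle-point problems in \cite{pod}.

\begin{lemma}\label{lem_lift}
Let $F_0$ be an admissible chain with modulus $\gamma'$. For every method with $N$ calls and output $\hat x$, there is an instance with exact gradients on which
\[
\EE[f(\hat x)-f^*]\ge\frac{\gamma'}{4}\sum_{i\in I,\ i>N}(z_i^*)^2 .
\]
\end{lemma}

\begin{proof}
Let $k=2n(N+1)$. On matrices $Z\in\RR^{n\times k}$, define $\tilde F(Z)=\frac12\operatorname{tr}(Z^\top AZ)-bZ_{11}$. The rows in $I$ form the primal part of $Z$, and the rows in $J$ form its dual part. Let $O_X$ and $O_Y$ be independent Haar-distributed orthogonal maps of these two parts. Put $O=\operatorname{diag}(O_X,O_Y)$ and $F(z)=\tilde F(Oz)$. Every realization of $F$ belongs to the class. Its saddle point is $O^\top(z^*e_1^\top)$, and
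\[
\nabla F(z)=O^\top\big(A\,Oz-be_1e_1^\top\big).
\]

We sample $O$ as the method runs. At any time, $O_X$ is exposed on a subspace $S_X$, initially $\{0\}$. By the invariance of Haar measure, given the history, its restriction to $S_X^\perp$ is a uniformly distributed isometry onto $(O_XS_X)^\perp$. This property is preserved when we expose the image or the preimage of a vector determined by the history. The same holds for $O_Y$ and $S_Y$.

Let $\Gamma_1,\dots,\Gamma_{N+1}\in\RR^{n\times k}$ be independent standard Gaussian matrices. At the $t$-th query $z=(x,y)$, we first expose $O_Xx$. If $x\notin S_X$, the normalized component of $x$ orthogonal to $S_X$ has an image that is uniform on the unit sphere of $(O_XS_X)^\perp$. We generate this image by projecting the primal part of $\Gamma_t$ onto that space and normalizing. We expose $O_Yy$ likewise, using the dual part of $\Gamma_t$. We then expose the preimages of the two parts of $A\,Oz-be_1e_1^\top$, which determines the answer. At the end we expose $O_X\hat x$ using $\Gamma_{N+1}$, and complete $O$ according to its conditional law.

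Let $\Pi$ be the orthogonal projector of $\RR^k$ onto the orthogonal complement of the rows of all the $\Gamma_t$. These rows span a space of dimension at most $k/2$ with a rotation-invariant law, so $\EE\|\Pi e_1\|^2\ge\frac12$. Let $\mathcal L_t$ be the linear space of matrices $Z$ for which the rows of $Z\Pi$ with index larger than $t$ vanish. It contains every $\Gamma_j$ and is closed under taking primal and dual parts. Moreover, $A\mathcal L_t\subseteq\mathcal L_{t+1}$ and $e_1e_1^\top\in\mathcal L_1$. By induction, $O(S_X\oplus S_Y)\subseteq\mathcal L_t$ after $t$ queries. Hence $O(\hat x,0)\in\mathcal L_N$.

For $i\in I$ with $i>N$, row $i$ of $O(\hat x-x^*,0)\,\Pi$ is therefore $-z_i^*e_1^\top\Pi$. Thus
\[
\|\hat x-x^*\|^2\ge\|\Pi e_1\|^2\sum_{i\in I,\ i>N}(z_i^*)^2 .
\]
By \eqref{growth}, the claim holds on average over $O$, and hence for some $O$.
\end{proof}

We use one chain for each term of $\cD$. The first two are versions of the constructions in \cite{zhz} and \cite{nesbook}. The third attaches one primal variable to the end of a dual chain; a related mechanism appears for nonconvex problems in \cite{wu}.

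\begin{proposition}\label{prop_det}
$N_{\rm p}(\epsilon)\ge c\,\cD(\epsilon)$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Let $N=N_{\rm p}(\epsilon)$ and $\ell=L/16$. First suppose $\lambda\le L/2$. In each chain, $b$ is chosen so that the stated point satisfies the first stationarity equation.

\emph{The coupling term.} Let $\chi=\ell/\sqrt{\gamma\lambda}\ge\frac18$, and let $\varrho\in(0,1)$ solve $\varrho=\chi(1-\varrho^2)$. Then $\log(1/\varrho)\le\sinh\log(1/\varrho)=1/(2\chi)$. Let the odd coordinates be primal and the even ones dual. Write $w_i=\sqrt\gamma z_i$ for odd $i$ and $w_i=\sqrt\lambda z_i$ for even $i$, and take
\[
F_0=\sum_{i=1}^n(-1)^{i+1}\frac{w_i^2}{2}+\chi\sum_{i=1}^{n-1}(-1)^{i+1}w_iw_{i+1}+(-1)^{n+1}\frac{\chi\varrho}{2}w_n^2-bz_1 .
\]
Choose the parity of $n$ so that coordinate $n$ carries the smaller of $\gamma$ and $\lambda$. Then $\|A\|\le L/2+3\ell\le L$. The stationarity equations for $i>1$ are $w_i+\chi(w_{i+1}-w_{i-1})=0$, with $w_{n+1}:=\varrho w_n$. They are solved by $w_i^*=h\varrho^{i-1}$.

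Take $h^2=(1-\varrho^2)R$, where $R=\min\{\gamma D_X^2,\lambda D_Y^2\}\ge K\epsilon$. Then $\sum_i(w_i^*)^2\le R$, so the chain is admissible with modulus $\gamma$. For large $n$, the sum of $(w_i^*)^2$ over odd $i>N$ is at least $R\varrho^{2N+2}/4$. Lemma \ref{lem_lift} gives $\epsilon\ge R\varrho^{2N+2}/16$, and so $N+1\ge\chi\log(R/(16\epsilon))$. The right side is at least $2$, and therefore
\begin{equation}\label{lb1}
N\ge\frac{\ell}{2\sqrt{\gamma\lambda}}\log\frac{R}{16\epsilon}.
\end{equation}

\emph{The primal term.} For $\mu\in\{\gamma,\lambda\}$, let
\[
T_\mu(w)=\frac\mu2\|w\|^2+\frac\ell2\sum_{i=1}^{n-1}(w_i-w_{i+1})^2-bw_1,
\]
and now let $\varrho\in(0,1)$ solve $\mu\varrho=\ell(1-\varrho)^2$. Then $\log(1/\varrho)\le\varrho^{-1/2}-\varrho^{1/2}=\sqrt{\mu/\ell}$. At $w_i=h\varrho^{i-1}$, with the appropriate $b$, a direct computation gives
\begin{equation}\label{Tstat}
\partial_iT_\mu(w)=0\quad(i<n),\qquad\partial_nT_\mu(w)=-\ell(1-\varrho)w_n .
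\end{equation}
Take $\mu=\gamma$, a scalar $y$ placed last, and $F_0=T_\gamma(x)+\frac{\ell(1-\varrho)}{2}x_n^2-\frac L4y^2$. With $h^2=(1-\varrho^2)D_X^2$, this chain is admissible with modulus $\gamma$, and $x_i^*=h\varrho^{i-1}$. For large $n$, Lemma \ref{lem_lift} gives $\epsilon\ge\gamma D_X^2\varrho^{2N}/8$. Hence
\begin{equation}\label{lb2}
N\ge\frac12\sqrt{\frac{\ell}{\gamma}}\log\frac{\gamma D_X^2}{8\epsilon}.
\end{equation}

\emph{The dual term.} Take $\mu=\lambda$, $n=N+1$, coordinates ordered as $(y_1,\dots,y_n,x)$, and
\[
F_0=\frac L4x^2-\eta xy_n-T_\lambda(y),\qquad\eta^2=\frac{L\ell(1-\varrho)}{2}.
\]
Here $\|A\|\le L/2+4\ell+\eta\le L$. By \eqref{Tstat}, the stationary point is $y_i^*=h\varrho^{i-1}$ and $x^*=2\eta y_n^*/L$. For $h^2=(1-\varrho^2)D_Y^2$, we have $\|y^*\|\le D_Y$ and
\[
\frac L2(x^*)^2=\ell(1-\varrho)h^2\varrho^{2N}\ge\lambda D_Y^2\varrho^{2N+1}.
\]
Suppose the right side were at least $8\epsilon$. Decrease $h$ until $\frac L2(x^*)^2=8\epsilon$. Then $|x^*|\le D_X$, the chain is admissible with modulus $L/2$, and Lemma \ref{lem_lift} gives an error of at least $2\epsilon$. This is a contradiction. Thus $2N+1>\sqrt{\ell/\lambda}\,\log(\lambda D_Y^2/(8\epsilon))\ge3$, and
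\begin{equation}\label{lb3}
N\ge\frac13\sqrt{\frac{\ell}{\lambda}}\log\frac{\lambda D_Y^2}{8\epsilon}.
\end{equation}

We have $\gamma D_X^2/\epsilon=\max\{a_p,K\}$ and $\lambda D_Y^2/\epsilon=\max\{a_d,K\}$. Also $\log(\max\{a,K\}/16)\ge\frac12\log(e+a)$ for all $a\ge0$. So \eqref{lb1}, \eqref{lb2} and \eqref{lb3} bound $N$ below by constant multiples of the three terms in \eqref{defD}.

Finally, suppose $\lambda>L/2$. Then $\bar\mu_d>L/(2K)$ and $a_d<K$, while $\bar\mu_p\le L$. Hence $\cD(\epsilon)$ is within an absolute factor of its second term. Inequality \eqref{lb2}, whose proof does not involve $\lambda$, gives the claim.
\end{proof}

\subsection{Noisy Gradients}

For the stochastic term we use an oracle that is rarely informative, a construction going back to \cite{ny}. The second instance below shows that the dual modulus limits the primal accuracy as well.

\begin{proposition}\label{prop_noise}
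$N_{\rm p}(\epsilon)\ge\frac34(c\,\cS(\epsilon))^q$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be scalars, and let $\vartheta\in\{-\delta,\delta\}$ be unknown. Consider the two families
\begin{align*}
F&=\tfrac\gamma2x^2-\tfrac L4y^2-\vartheta x, &&\delta^2=8\gamma\epsilon,\\
F&=\tfrac L4x^2-\eta xy-\tfrac\lambda2y^2+\vartheta y, &&\delta^2=32\lambda\epsilon,\quad\eta^2=L\lambda/2,
\end{align*}
the second only when $\lambda\le L/2$. Both are $L$-smooth and have the required moduli. In the first, $x^*=\vartheta/\gamma$ and $y^*=0$. In the second, $y^*=\vartheta/(2\lambda)$ and $x^*=2\eta y^*/L$. These points lie in $X\times Y$. In each family $x^*$ changes sign with $\vartheta$, and $\frac{\gamma'}{2}(x^*)^2=4\epsilon$, where $\gamma'=\gamma$ or $\gamma'=L/2$, respectively.

Suppose $2\delta\le\sigma$, and let $\pi=(2\delta/\sigma)^{2q}$. The oracle draws $\xi\sim\mathrm{Bernoulli}(\pi)$ and returns the gradient with $\vartheta$ replaced by $\vartheta\xi/\pi$. It is unbiased, and the $\nu$-th moment of its error is at most $2\delta^\nu\pi^{1-\nu}\le\sigma^\nu$. With probability at least $1-N\pi$, all $N$ draws of $\xi$ vanish. On this event, the law of the output does not depend on $\vartheta$. By \eqref{growth}, the primal gap averaged over the two signs is at least $4\epsilon(1-N\pi)$. Hence
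\[
N_{\rm p}(\epsilon)\ge\frac{3}{4\pi}=\frac34\Big(\frac{\sigma^2}{4\delta^2}\Big)^q .
\]
This also holds when $2\delta>\sigma$, because $N_{\rm p}(\epsilon)\ge1$ by Proposition \ref{prop_det}.

If $\lambda\le L/2$, the two families together give the claim. If $\lambda>L/2$, then $\bar\mu_d>L/(2K)\ge\bar\mu_p/(2K)$, and the first family suffices.
\end{proof}

We can now combine the upper and lower bounds.

\begin{theorem}\label{thm_main}
There are absolute constants $c,C>0$ with the following property. For all $L,D_X,D_Y>0$, $\mu_p,\mu_d\in[0,L/2]$, $\sigma\ge0$, $\nu\in(1,2]$ and $0<\epsilon\le cLD_X^2$,
\[
c\big[\cD(\epsilon)+(c\,\cS(\epsilon))^q\big]\le N_{\rm p}(\epsilon)\le N_{\rm gap}(\epsilon)\le C\big[\cD(\epsilon)+(C\cS(\epsilon))^q\big].
\]
For $N_{\rm gap}(\epsilon)$, both bounds hold whenever $0<\epsilon\le cL\max\{D_X,D_Y\}^2$. The upper bound is attained by IMP.
\end{theorem}

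\begin{proof}
The lower bound follows from Propositions \ref{prop_det} and \ref{prop_noise}. The upper bound is Theorem \ref{thm_upper} in the Euclidean setting, with $\Omega_X=D_X^2$, $\Omega_Y=D_Y^2$, and $2L$ in place of $L$. The duality gap, $\cD$ and $\cS$ are unchanged when the two players are exchanged, which gives the larger range for $N_{\rm gap}$.
\end{proof}

We record two special cases for $\nu=2$, within the range of the theorem. If $\mu_p=0$ and $\epsilon\le\mu_d\min\{D_X,D_Y\}^2$, the complexity is
\[
\Theta\Big(\frac{LD_X}{\sqrt{\mu_d\epsilon}}+\sqrt{\frac{L}{\mu_d}}\log\Big(e+\frac{\mu_dD_Y^2}{\epsilon}\Big)+\frac{\sigma^2D_X^2}{\epsilon^2}\Big).
\]
The corresponding bound of \cite{ll} is stated in terms of initial distances rather than radii, and has logarithmic factors multiplying both its $\epsilon^{-1/2}$ and its $\epsilon^{-2}$ term. Here only an additive logarithm remains, and it is necessary. If $\mu_p=\mu_d=0$ and $D=\max\{D_X,D_Y\}$, the complexity is
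\[
\Theta\Big(\frac{LD_XD_Y}{\epsilon}+D\sqrt{\frac{L}{\epsilon}}+\frac{\sigma^2D^2}{\epsilon^2}\Big).
\]

\section{Concluding Remarks}

We have characterized the sample complexity of smooth convex-concave minimax optimization up to constants, for both the primal and the duality gap, and shown that a single-loop method attains it. In particular, the extra logarithmic factors in \cite{ll} can all be removed. We have not optimized the constants. The lower bounds concern Euclidean problems of large dimension, and the one for the primal gap leaves out the coarse accuracies $\epsilon>cLD_X^2$. Theorem \ref{thm_upper} requires $\sigma$ and $\nu$ as inputs. We do not know whether the independence of $\sigma$ achieved in Theorem \ref{thm_scsc} extends to all moduli under \eqref{sfo} alone.

\appendix
\section{Supplementary Proofs}\label{sec_supp}

\begin{proof}[Proof of Lemma \ref{lem_robust}]
We may assume $\sigma>0$. Write $G=G(z)$, and let $g_1,\dots,g_6$ be independent samples at $z$. For $i\le5$, let $\rho_i$ be the least radius of a closed $\|\cdot\|_*$-ball around $g_i$ that contains three of $g_1,\dots,g_5$. Let $g^\circ$ be a sample with the smallest $\rho_i$.

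Suppose three of the five samples lie within $t$ of $G$. Then $\min_i\rho_i\le2t$, and the corresponding ball around $g^\circ$ contains one of those three samples. Hence $\|g^\circ-G\|_*\le3t$. Since $\EE\|g_i-G\|_*\le\sigma$, Markov's inequality and independence give
\[
\Pr(\|g^\circ-G\|_*>3t)\le\binom53\Big(\frac\sigma t\Big)^3 .
\]
It follows that
\[
\EE\|g^\circ-G\|_*^2\le9\Big(4\sigma^2+\int_{2\sigma}^\infty\frac{20\sigma^3}{t^2}\,dt\Big)=126\sigma^2\le144\sigma^2 .
\]

Now let $d=g_6-g^\circ$, so that $\EE\|d\|_*^\nu\le(13\sigma)^\nu$. Put $\rho=13\sigma\alpha^{-1/\nu}$. Return $g=g_6$ if $\|d\|_*\le\rho$, and $g=g^\circ$ otherwise. Then
\[
g=g_6-d\,\mathbf 1\{\|d\|_*>\rho\}=g^\circ+d\,\mathbf 1\{\|d\|_*\le\rho\}.
\]
The first expression gives
\[
\|\EE g-G\|_*\le(13\sigma)^\nu\rho^{1-\nu}=13\sigma\alpha^{1-1/\nu}=:\delta .
\]
The second gives
\[
\big(\EE\|g-G\|_*^2\big)^{1/2}\le12\sigma+(13\sigma)^{\nu/2}\rho^{1-\nu/2}\le25\sigma\alpha^{1/2-1/\nu}.
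\]
Since $\delta\le13\sigma$ and $\alpha^{1/2-1/\nu}\ge1$, the vector $g$ is a $(\varsigma,\delta)$-estimator with $\varsigma=38\sigma\alpha^{1/2-1/\nu}$. Finally,
\[
20\alpha\varsigma^2+\delta^2=(20\cdot38^2+13^2)\,\sigma^2\alpha^{2-2/\nu}\le C_0\sigma^2\alpha^{1/q}. \qedhere
\]
\end{proof}

\end{document}
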